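\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Icl}{I_{\rm cl}}

\begin{document}

\title{An Exact Spectroscopic Sum Rule for the Superfluid Fraction
of an Atomic Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact relation between hyperfine populations and the
superfluid fraction of an atomic gas in a ring. When two levels are
coupled by beams with orbital angular momentum, the centroid of the
equilibrium population curve is displaced by the recoil energy times
the superfluid fraction of the undressed gas. Provided the superflow
remains metastable, this holds at any Rabi frequency, temperature and
interaction strength. It removes the finite-coupling errors of the
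Cooper--Hadzibabic method and allows signals of order unity. Sweeps of
finite duration give upper and lower bounds on the superfluid
fraction. A variant for a smooth ring needs no assumption of
metastability.
\end{abstract}

\maketitle

The superfluid fraction of a quantum fluid is the part of its moment
of inertia that is missing when the container rotates
slowly~\cite{andron,leggett}. It need not be close to the condensate
fraction. The two differ most in strongly interacting, low-dimensional
and spatially modulated systems, which are also the systems for which
a reliable theory is hardest to obtain. One would therefore like a
measurement whose interpretation requires no model of the fluid.

For atomic gases several methods now exist. The superfluid fraction
has been deduced from second sound~\cite{sound} and from the Doppler
shift of first sound in a ring~\cite{sagnac}, in both cases through
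two-fluid hydrodynamics. In modulated condensates near zero
temperature it has been obtained from sound speeds and compared with
Leggett's bounds~\cite{lattice}, and it has been extracted from
Josephson oscillations of a supersolid~\cite{biagioni}. A
thermodynamic proposal based on the density profile of a rotating
cloud~\cite{hozhou} relies on the local density approximation.

Cooper and Hadzibabic~\cite{ch} proposed a method that follows the
definition directly. Raman beams with orbital angular momentum mimic
rotation, and the hyperfine populations record the response. Couplings
of this kind have since been realised~\cite{chen}. The relation
between populations and superfluid fraction, however, is the leading
term of an expansion in the inverse Rabi frequency $1/\Omega$. It has
corrections of order $\mu/\hbar\Omega$, where $\mu$ is the chemical
potential, while the signal, about $3\%$ in their example, also falls
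as $\Omega$ grows. John, Hadzibabic and Cooper~\cite{john} studied
this compromise for state-independent interactions, with all atoms in
the lowest dressed band. The local scheme of Carusotto and
Castin~\cite{cc} also assumes a single dressed state, and works in
linear response. Known relations between spin response and superfluid
density at finite Raman coupling~\cite{zhang} concern the dressed gas,
whose superfluid density is changed by the light.

In this Letter, we show that the compromise is unnecessary. All
corrections due to finite $\Omega$ cancel when the populations are
integrated over the detuning, and the integral gives the superfluid
fraction of the {\it undressed} gas. Any number of dressed bands may
be occupied, and the interactions may be strong and state dependent.
We also show that sweeps which fail to maintain equilibrium still
bound the superfluid fraction from both sides. We draw on four
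established ideas: thermodynamic integration~\cite{kirkwood}, the free
energy of a phase twist~\cite{twist}, adiabatic pumping of
circulation~\cite{pump}, and bounds on free energies from forward and
reverse work~\cite{work}. To our knowledge the resulting sum rule and
bounds for the superfluid fraction are new.

As in Refs.~\cite{ch,john}, we take $N$ bosons of mass $M$ in a ring
whose radius $R$ greatly exceeds its width. An atom of angular
momentum $\hbar\ell$ then has azimuthal kinetic energy
$\hbar^2\ell^2/2MR^2$, and $\Icl=NMR^2$. Other geometries and fermions
are discussed at the end. Let $H_0$ be the Hamiltonian of the gas,
including any roughness of the walls, and $L$ its angular momentum.
For walls rotating at angular velocity $\omega$, one
defines~\cite{leggett}
\be
f_s(\omega)\equiv 1-\frac{\av{L}_\omega}{\Icl\,\omega}\,,\qquad
\frac{\rho_s}{\rho}\equiv\lim_{\omega\to0}f_s(\omega)\,,
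\label{eq:def}
\ee
where the thermal average is taken with $H_0-\omega L$ at temperature
$T=1/\beta$ (we set $k_{\rm B}=1$).

For $\omega>\hbar/2MR^2$, which is the regime of
Refs.~\cite{ch,john}, the average refers to the metastable state in
which the superfluid keeps zero winding number. We describe such
states in the usual way~\cite{penrose}, by restricting the Gibbs
ensemble to a subspace of given winding number $w$. The microscopic
definition of these subspaces will not matter. We use only that time
reversal changes the sign of $w$, and that $w$ is raised by the
integer $q$ under the boost $B=\exp(iq\sum_j\phi_j)$, where $\phi_j$
is the azimuthal angle of atom $j$.

The boost commutes with all potentials and interactions. Hence
$B^\dagger LB=L+N\hbar q$ and
\be
B^\dagger H_0B=H_0+\omega_qL+N\Er\,,
\label{eq:boost}
\ee
where
\be
\omega_q\equiv\frac{\hbar q}{MR^2}\,,\qquad
\Er\equiv\frac{\hbar^2q^2}{2MR^2}=\frac{\Icl\omega_q^2}{2N}\,.
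\ee
We call $\Er$ the recoil energy. Let $F^{(w)}$ be the free energy at
winding number $w$ with the walls at rest, and $F_{\rm rot}(\omega)$
that of $H_0-\omega L$ at $w=0$. Equation~(\ref{eq:boost}) gives
$F^{(q)}=F_{\rm rot}(-\omega_q)+N\Er$. Since $F_{\rm rot}$ is even in
$\omega$ and has derivative $-\av{L}_\omega$, we obtain the standard
relation~\cite{twist}
\be
F^{(q)}-F^{(0)}=N\Er\bar f_s\,,\quad
\bar f_s\equiv\frac{2}{\omega_q^2}\int_0^{\omega_q}\!f_s(\omega)\,
\omega\,d\omega\,.
\label{eq:fbar}
\ee
Thus $\bar f_s$ is an average of (\ref{eq:def}) over rotation rates up
to $\omega_q$. If $f_s$ is smooth, $\bar f_s$ differs from
$\rho_s/\rho$ at second order in the flow speed $R\omega_q$. This
dependence on speed belongs to the gas, and can be resolved by varying
$q$. A version that gives $f_s(\omega)$ itself is derived below.

We now couple two hyperfine levels, $a$ and $b$, with co-propagating
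beams whose orbital angular momenta differ by $\hbar q$. In the
rotating-wave approximation, at detuning $\delta$,
\begin{align}
H&=H_0-\hbar\delta N_b+\tfrac12\hbar\Omega X\,,\label{eq:ham}\\
X&=\sum_j u(\bm r_j)\left(e^{iq\phi_j}|b\rangle\langle a|_j
+{\rm h.c.}\right).\nonumber
\end{align}
Here $N_b$ counts the atoms in $b$, and $0\le u\le1$ is the beam
profile. We require that $H_0$ conserve $N_a$ and $N_b$ and have a
finite partition function. Its potentials and interactions are
otherwise arbitrary. Any light shifts are included in $H_0$ and are
held fixed throughout.

The quantity to be measured is the equilibrium fraction
$p(\delta)=\av{N_b}/N$ at fixed $\Omega$ and $T$. It rises from $0$ to
$1$ with increasing $\delta$, and the centroid of this step is
\be
\bar\delta\equiv\int\delta\,dp
=\int_0^\infty(1-p)\,d\delta-\int_{-\infty}^0p\,d\delta\,.
\label{eq:centroid}
\ee

To allow for conserved or metastable quantities, let the ensemble be
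restricted to a subspace ${\cal S}$ of $N$-atom states that is
independent of $\delta$ and invariant under $N_b$. All operators are
understood to be projected onto ${\cal S}$. Write $F(\delta)$ for the
free energy of $H$. Write $F_a$ and $F_b$ for the free energies of
$H_0$ in the parts of ${\cal S}$ with all atoms in $a$ and all atoms
in $b$. Differentiating the partition function gives
\be
\partial F/\partial\delta=-N\hbar\,p(\delta)\,.
\label{eq:hf}
\ee

We next find the limits of $F$. The operator $X$ has zero mean in any
state with $N_b=0$, so the variational principle gives
$F(\delta)\le F_a$. For a lower bound at $\delta<0$, combine the
coupling of each atom with half of its detuning energy:
\be
\frac12\begin{pmatrix}0&\Omega ue^{-iq\phi}\\
\Omega ue^{iq\phi}&|\delta|\end{pmatrix}
\ge-\frac{\Omega^2}{2|\delta|}\,.
\ee
Summing over atoms yields
$H\ge H_0+\hbar|\delta|N_b/2-N\hbar\Omega^2/2|\delta|$, and projection
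preserves this inequality. If $Z_n$ is the partition function of $H_0$
at $N_b=n$, it follows that
\be
F(\delta)\ge-T\ln\sum_{n=0}^N Z_ne^{-\beta\hbar|\delta|n/2}
-\frac{N\hbar\Omega^2}{2|\delta|}\,.
\ee
The right side tends to $-T\ln Z_0=F_a$. Therefore $F(\delta)\to F_a$
as $\delta\to-\infty$. Exchanging $a$ and $b$ shows that
$F(\delta)+N\hbar\delta\to F_b$ as $\delta\to+\infty$. By
(\ref{eq:hf}), the last two integrals in (\ref{eq:centroid}) equal
$[F_b-F(0)]/N\hbar$ and $[F_a-F(0)]/N\hbar$. The free energy of the
dressed gas cancels in their difference, leaving
\be
N\hbar\,\bar\delta=F_b-F_a
\label{eq:area}
\ee
for every $\Omega$ and every beam profile.

Consider first the arrangement of Ref.~\cite{ch}. The walls are rough
and at rest, so the normal fluid relaxes, while the superfluid
undergoes no phase slips. The coupling ties the phase of the $b$
component to that of the $a$ component, with a relative winding $q$.
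For a gas that starts at rest, ${\cal S}$ therefore consists of states
with winding numbers $0$ in $a$ and $q$ in $b$. This is our assumption
of metastability, and it can be checked by measuring the circulation
at the end of the sweep~\cite{moulder}. In (\ref{eq:area}), $F_a$ is
then independent of $q$, while $F_b$ is the free energy $F^{(q)}$ of a
pure $b$ gas.

Let $\bar\delta_q$ be the centroid for these beams, and $\bar\delta_0$
that for a coupling without angular momentum. The two couplings need
not have the same strength or profile. Subtracting and using
(\ref{eq:fbar}), we find
\be
\bar f_s=\frac{\hbar(\bar\delta_q-\bar\delta_0)}{\Er}
=\frac{\hbar}{\Er}\int_{-\infty}^{\infty}
\left[p_0(\delta)-p_q(\delta)\right]d\delta\,.
\label{eq:main}
\ee
Equation~(\ref{eq:main}) is our main result. The area between two
population curves, in units of the recoil frequency, is the superfluid
fraction of the undressed $b$ gas. There are no corrections in
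$\mu/\hbar\Omega$, $T/\hbar\Omega$ or $\Er/\hbar\Omega$. Neither the
Rabi frequency nor any scattering length has to be known.

Physically, the normal fluid passes its recoil to the walls, so only
the superfluid acquires kinetic energy. In a normal gas there is no
restriction on the ensemble, $F_b$ does not depend on $q$, and the
area vanishes exactly. The result should be distinguished from the
$f$-sum rule for a weak-probe spectrum. The first moment of that
spectrum is shifted by the full $\Er$ in any gas at rest, superfluid
or not.

The signal of Ref.~\cite{ch}, in its two-level form, is the leading
term of the integrand. For large $\Omega$ and $u=1$, each atom is in
$b$ with probability $x=(1+\delta/\sqrt{\delta^2+\Omega^2})/2$. Its
azimuthal kinetic energy is proportional to
\be
(1-x)\ell^2+x(\ell+q)^2=(\ell+qx)^2+q^2x(1-x)\,,
\ee
which has its minimum at $\ell^*=-qx$. For constant $f_s$ the induced
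superflow costs $f_s\Er x^2$ per atom. By (\ref{eq:hf}) this lowers
$p$ by $(f_s\Er/\hbar)\,d(x^2)/d\delta$, a signal proportional to
$f_s\ell^*/\Omega$. Its integral is $f_s\Er/\hbar$, which already
exhausts (\ref{eq:main}). The corrections studied in Ref.~\cite{john}
thus change the shape of the curve but not its centroid.

A second use of (\ref{eq:area}) reaches the limit $\omega\to0$ at
fixed $q$, and assumes no metastability during the readout. Prepare
the $a$ gas with walls that really rotate at $\omega$, and then switch
off the roughness suddenly, which leaves $\av{L}$ unchanged. If the
trap and $u$ are now rotationally symmetric, $J=L-\hbar qN_b$ commutes
with $H$. We may take ${\cal S}$ to be an eigenspace of $J$, whose
eigenvalue is the initial angular momentum. The pure $a$ states in it
have $L=J$, and the pure $b$ states have $L=J+N\hbar q$. Labelling free
energies by $L$, (\ref{eq:boost}) and (\ref{eq:area}) give
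\be
N\hbar\,\bar\delta_{\pm q}=F_b(J)-F_a(J)+N\Er\pm\omega_qJ\,.
\label{eq:smooth}
\ee
The difference between the two signs is linear in $J$, so it can be
averaged over the initial distribution~\cite{note}. This gives
$\bar\delta_q-\bar\delta_{-q}=2q\av{L}_\omega/\Icl$, and hence
\be
\frac{\rho_s}{\rho}=1-\lim_{\omega\to0}
\frac{\bar\delta_q-\bar\delta_{-q}}{2q\omega}\,.
\label{eq:doppler}
\ee
Only the handedness of the beams is changed between the two curves,
and $M$, $R$ and $N$ have all dropped out.

Equations~(\ref{eq:main}) and (\ref{eq:doppler}) describe equilibrium
curves over an infinite range of detuning. An experiment uses an
isolated gas, a finite range and a finite time. To cover this case,
consider a cycle that starts with all atoms in $a$. In the first stage
they are transferred to $b$ by the beams with angular momentum. In the
second they are returned to $a$ by a coupling with $q=0$. The
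functions $\delta(t)$ and $\Omega(t)$ are arbitrary, except that
$\Omega$ vanishes between the stages and both vanish at the start and
the end. For unitary evolution $d\av{H}/dt=\av{\partial H/\partial t}$,
so the change in $\av{H_0}$ is
\be
W=\hbar\oint\left[-\av{N_b}\,d\delta+\tfrac12\av{X}\,d\Omega\right].
\label{eq:work}
\ee
The first term is the area of the loop traced by the population. The
second arises only while $\Omega$ is ramped, and it too can be found
from populations. If the phase of the coupling is suddenly advanced by
$\pi/2$, the initial rate of transfer is
$d\av{N_b}/dt=\Omega\av{X}/2$. This is exact because $[H_0,N_b]=0$.

An imperfect cycle leaves some mean number $n_b$ of atoms in $b$, and
we first bound their effect. We allow the atom number to fluctuate,
with mean $N$. For a density matrix $\sigma$ of entropy $S(\sigma)$
define
\be
G[\sigma]=\av{H_0-\omega L-\mu(N_a+N_b)}_\sigma-TS(\sigma)\,.
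\ee
Suppose the $ab$ and $bb$ pair potentials are non-negative; this is
needed only if $n_b\neq0$. Dropping them lowers the energy. Also
$S(\sigma)\le S(\sigma_a)+S(\sigma_b)$, where $\sigma_{a,b}$ are the
reduced states of the two components. Thus
$G[\sigma]\ge G[\sigma_a]+G_{\rm id}[\sigma_b]$, where $G_{\rm id}$
refers to an ideal gas of $b$ atoms.

Let $\epsilon_k$ be the single-particle levels of this gas in the
rotating frame, with $\epsilon_0$ the lowest, and let
$\zeta=\sum_ke^{-\beta(\epsilon_k-\epsilon_0)}$. For $0<z<1$, the
variational principle at chemical potential $\epsilon_0+T\ln z$ gives
\begin{align}
G_{\rm id}[\sigma_b]\ge{}&n_b(\epsilon_0+T\ln z-\mu)\nonumber\\
&+T\sum_k\ln\left[1-ze^{-\beta(\epsilon_k-\epsilon_0)}\right].
\end{align}
Since $\ln(1-y)\ge-y/(1-z)$ for $0\le y\le z$, the sum is at least
$-\zeta z/(1-z)$. Choosing $z=n_b/(n_b+\zeta)$, we obtain
\begin{align}
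G[\sigma]&\ge G[\sigma_a]-\eta\,,\label{eq:lemma}\\
\eta&\equiv n_b\left\{\mu-\epsilon_0
+T\left[1+\ln(1+\zeta/n_b)\right]\right\}.\nonumber
\end{align}
The allowance $\eta$ vanishes as $n_b\to0$. To use it one needs the
measured $n_b$ and upper estimates of $T$, $\zeta$ and
$\mu-\epsilon_0$.

For rough walls at rest ($\omega=0$), let $\gamma_0$ and $\gamma_q$ be
the equilibrium states of the $a$ gas with winding numbers $0$ and
$q$, at equal entropy and equal $N$. Each minimises $G$ among states
of its winding number, for its own $T$ and $\mu$. Their energies
differ by $N\Er\bar f_s$, where $\bar f_s$ now refers to the $a$ gas
at fixed entropy. This follows in the same way as (\ref{eq:fbar}),
because $d\av{H_0-\omega L}=-\av{L}d\omega$ at fixed $S$ and $N$.

Apply a cycle to $\gamma_0$, with work $W_+$, and suppose that in the
final state $\sigma$ the $a$ atoms have winding number $q$. With the
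$T$ and $\mu$ of $\gamma_q$, (\ref{eq:lemma}) gives
$G[\sigma]\ge G[\gamma_q]-\eta_+$. The evolution conserves entropy and
atom number, so these terms cancel and
$W_+\ge N\Er\bar f_s-\eta_+$. Likewise, a cycle with beams of opposite
handedness that takes $\gamma_q$ to zero winding number has
$W_-\ge-N\Er\bar f_s-\eta_-$. Together,
\be
-\frac{W_-+\eta_-}{N\Er}\;\le\;\bar f_s\;\le\;
\frac{W_++\eta_+}{N\Er}\,.
\label{eq:bounds}
\ee
Nothing has been assumed about the gas during the cycles. If the two
initial entropies differ, each bound applies at the entropy of its own
initial state.

For the smooth ring no condition on winding numbers is needed. Start
from the unrestricted Gibbs state $\gamma$ of the $a$ gas at rotation
rate $\omega$, and let the first stage leave a mean number $n_a$ of
atoms in $a$. This stage conserves $J$ and the second conserves $L$,
so the final state has
$\av{L}_\sigma=\av{L}_\gamma+\hbar q(N-n_a)$. The state
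$\tilde\sigma=B^\dagger\sigma B$ then has the entropy and atom number
of $\gamma$, and angular momentum $\av{L}_\gamma-\hbar qn_a$. From
$G[\tilde\sigma]\ge G[\gamma]-\eta_+$ we get
\be
\av{H_0}_{\tilde\sigma}\ge\av{H_0}_\gamma-\hbar q\omega n_a-\eta_+\,.
\ee
Equation~(\ref{eq:boost}) gives
$\av{H_0}_\sigma=\av{H_0+\omega_qL}_{\tilde\sigma}+N\Er$. Combining
these, and repeating the argument for $-q$ from the same $\gamma$,
yields $W_\pm+\eta'_\pm\ge N\Er\pm\omega_q\av{L}_\gamma$. Here
$\eta'_\pm=\eta_\pm+(2\Er\pm\hbar q\omega)n_a$, with the residual
populations of the respective cycle. For $q,\omega>0$ this is
\be
\frac{N\Er-W_--\eta'_-}{N\hbar q\omega}\le 1-f_s(\omega)\le
\frac{W_++\eta'_+-N\Er}{N\hbar q\omega}\,.
\label{eq:bounds2}
\ee
If $\gamma$ is instead metastable, the same proof applies whenever the
cycles change its winding number by $\pm q$.

Unlike Leggett's ground-state bounds~\cite{leggett},
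(\ref{eq:bounds}) and (\ref{eq:bounds2}) hold at non-zero temperature.
They are also sharp. Every inequality becomes an equality for
reversible cycles, which transfer all atoms and end in equilibrium at
the initial entropy. In the smooth ring the bounds are also attained
by two instantaneous $\pi$ pulses with $u=1$, since these simply apply
$B$. We have not proved a general rate at which the intervals close as
the sweeps are slowed. Their validity does not depend on one, and
their width is itself measured.

The sum rule allows $\Omega$ to be lowered to increase the signal.
Ref.~\cite{ch} noted that weaker coupling gives a large qualitative
signature, but left its quantitative use open. The remaining concern
is stability, since superflow can be fragile in two-component and
Raman-coupled gases~\cite{beattie,ozawa}. We settle this for a uniform
condensate of density $n$ in Gross--Pitaevskii theory, with $u=1$ and
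a state-independent interaction constant $g$. We show that the flow is
stable at every detuning if
\be
\hbar\Omega\ge2\Er\quad\mbox{and}\quad gn\ge2\Er\,.
\label{eq:stable}
\ee
The second condition states that $R\omega_q$ does not exceed the speed
of sound. It is the Landau criterion for the undressed gas.

Set $\hbar=M=R=1$, so that $\Er=q^2/2$, and remove the factor
$e^{iq\phi}$ from the $b$ component. The single-particle Hamiltonian
at angular momentum $k$ is $k^2/2+kq|b\rangle\langle b|+h$, where
$h=(\Er-\delta)|b\rangle\langle b|
+\frac12\Omega(|a\rangle\langle b|+|b\rangle\langle a|)$.
The condensate occupies the lower eigenstate of $h$ at $k=0$, so
\be
p=\frac12\left(1+\frac{\delta-\Er}{\Delta}\right),\quad
\Delta=\sqrt{(\delta-\Er)^2+\Omega^2}\,.
\label{eq:curve}
\ee
The centroid is at $\Er$, as (\ref{eq:main}) requires for $\bar f_s=1$.
Let $c_k$ and $d_k$ be the amplitudes of a perturbation in the lower
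and upper eigenstates of $h$. At fixed chemical potential, its energy
density to second order is
\begin{align}
\sum_k\Big\{&\left[\tfrac12k^2+kqp\right]|c_k|^2
+\tfrac12gn\,|c_k+c_{-k}^*|^2\nonumber\\
&+\left[\Delta+\tfrac12k^2+kq(1-p)\right]|d_k|^2\nonumber\\
&-2kq\sqrt{p(1-p)}\;{\rm Re}\,(c_k^*d_k)\Big\}\,.
\label{eq:hessian}
\end{align}
The coefficient of $|d_k|^2$ is at least
$\Delta-\Er(1-p)^2\ge\Er[2-(1-p)^2]>0$. Minimising over $d_k$
therefore replaces the first square bracket by a quantity no smaller
than $\frac12\kappa k^2+kqp$, where
\be
\kappa=1-\frac{4p(1-p)}{2-(1-p)^2}
=\frac{(1-p)^2+2p^2}{2-(1-p)^2}\,.
\ee
Note that $\kappa>0$ and $\kappa\ge p^2$. For $k\ne0$, the resulting
quadratic form in $(c_k,c_{-k}^*)$ has positive trace, and determinant
\be
\tfrac14\kappa^2k^4+k^2(\kappa\,gn-q^2p^2)>0\,,
\ee
because $gn\ge q^2$. At $k=0$ the only zero mode is the global phase,
and transverse motion adds positive kinetic energy. Up to its phase,
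the state is thus a strict local minimum throughout the sweep.

At $\hbar\Omega=2\Er$ and $\delta=0$, (\ref{eq:curve}) gives an
imbalance
\be
(N_a-N_b)/N=1/\sqrt5\simeq45\%\,.
\ee
A fully relaxed gas with the same Hamiltonian has no imbalance at
$\delta=0$, at any temperature, because $H$ is then invariant under
complex conjugation combined with $a\leftrightarrow b$. For $^{23}$Na
with $R=10\,\mu$m and $q=10$, one has
$\Er/\hbar\simeq2\pi\times220\,$Hz, so this operating point requires
$\Omega\simeq2\pi\times440\,$Hz and $gn\gtrsim21\,$nK. For the same
atoms, radius and angular momentum transfer, Ref.~\cite{ch} found a
difference of about $3\%$ between superfluid and normal gas.

We have established this large signal only for a cold, weakly
interacting gas. When $T\gtrsim\hbar\Omega$, the thermal atoms give a
broader curve and may equilibrate slowly. A stronger coupling may then
be preferable, and the results above remain valid. The main technical
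demand is on the detuning: an accuracy of $0.01$ in $\bar f_s$ requires
it to be reproducible to about $2\,$Hz in our example. Since
state-dependent interactions do not bias the result, the two levels
can be chosen for their insensitivity to magnetic fields. Photon
scattering and atom loss are absent from (\ref{eq:ham}), and must be
small during a sweep.

Finally, the derivation of (\ref{eq:area}) used neither the geometry
nor the statistics. In any multiply connected trap around the beam
axis, $N\hbar(\bar\delta_q-\bar\delta_0)$ is the free energy of the
persistent current, and so measures the phase stiffness. For a wide
annulus described by a local superfluid mass density, it equals
$(\hbar^2q^2/2M^2)\int d^3r\,\rho_s/r_\perp^2$, where $r_\perp$ is the
distance from the axis. Equations~(\ref{eq:main}) and
(\ref{eq:doppler}) also hold for paired fermions if each species is
coupled to its own partner level, with common $q$ and $\delta$. The
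pair phase then winds $2q$ times.

In summary, the superfluid fraction of an atomic gas is given exactly
by the displacement of the centroid of a Raman population curve. The
centroid depends only on the undressed states at the two ends of the
sweep, so the coupling can be chosen for signal size and stability
without introducing a systematic error. Away from equilibrium,
measurements of the same kind confine the superfluid fraction to an
interval whose width is known from the data.

\begin{thebibliography}{99}
\bibitem{note} Finite $\av{J^2}$ suffices. By (\ref{eq:boost}),
$F_{a,b}(J)-J^2/2\Icl$ is periodic in $J$, and $F(0)$ is bounded below
uniformly in $J$. The last two integrals in (\ref{eq:centroid})
therefore grow at most as $J^2$. Their integrands are non-negative, so
they commute with the average. If the winding number is also frozen,
(\ref{eq:smooth}) holds separately for each initial $w$.
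\end{thebibliography}

\end{document}
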